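\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty,enumitem}

\def\mc#1{\mathcal{#1}}
\def\tx#1{\mathrm{#1}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\af{\mathfrak{a}}
\def\hat{\widehat}
\def\<{\langle}
\def\>{\rangle}
\def\tr{\tx{tr}}
\def\Tr{\tx{Trans}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\sectionfont{\centering\sc\normalsize}
\subsectionfont{\bf\normalsize}
\numberwithin{equation}{subsection}

\begin{document}

\begin{center}\large\sc
Twisted character identities in the principal series\\ of disconnected groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
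\end{center}

\begin{abstract}
We prove Kaletha's local Langlands conjecture for disconnected $p$-adic groups, including the twisted endoscopic character identities, on the Iwahori-spherical tempered spectrum of quasi-split adjoint groups without ramified odd unitary factors. The component group and the prime $p$ are arbitrary, so this covers diagram automorphisms as well as cyclic base change of any degree and ramification. For discrete series we obtain a formula for the twisted character on the entire coset. These results are special cases of a theorem on principal series of arbitrary quasi-split groups, whose proof rests on Aubert duality for disconnected groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a finite extension $F$ of $\Q_p$. Let $A$ be a finite group of $F$-automorphisms of $G$ preserving a pinning $(T,B,\{X_\alpha\})$, and put $\tilde G=G\rtimes A$. A tempered parameter $\varphi:W_F\times\tx{SL}_2(\C)\to{}^LG$ has centralizers $S_\varphi\subset\hat G$ and $\tilde S_\varphi\subset\hat G\rtimes A$. Write $\mc S_\varphi$ and $\tilde{\mc S}_\varphi$ for the component groups of their quotients by $Z=Z(\hat G)^\Gamma$, where $\Gamma$ is the absolute Galois group of $F$. For the quasi-split form $\tilde G$, the conjecture of Kaletha \cite[Conjecture 7.2.1]{Kal22} makes two predictions.
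\begin{enumerate}
\item The $L$-packet of $\varphi$ on $\tilde G(F)$ is in bijection with $\tx{Irr}(\tilde{\mc S}_\varphi)$.
\item Let $\tilde s\in\tilde S_\varphi$ be semi-simple with image $a^{-1}\in A$. It determines a twisted endoscopic group $H$ and a parameter $\varphi_H$ for $H$. The transfer of the stable character of $\varphi_H$ to $G(F)\rtimes a$ is $\sum_\rho\tr\,\tilde\rho(\tilde s)\,\Theta_{\tilde\pi_\rho}$. Here $\rho$ runs over the $a$-stable members of $\tx{Irr}(\mc S_\varphi)$, and the bijection in (1) matches the extensions $\tilde\rho$ and $\tilde\pi_\rho$.
\end{enumerate}
This contains twisted endoscopy for each coset of $\tilde G$. It also requires that the normalizations on different cosets be compatible with multiplication.

The conjecture is known for tori \cite{Kal22}, and its real analog is known for discrete parameters \cite{KM26}. Fujii \cite{Fuj26} has constructed a parametrization for essentially unipotent supercuspidal representations. Twisted character identities on individual cosets are known for general linear and classical groups \cite{AC89,Art13} and for triality (see \cite{Tak26} and the work recalled there), by global methods particular to those groups. Oi \cite{Oi26} has treated toral supercuspidal packets by explicit computation. The representations in this paper lie at the opposite end of the spectrum: they are constituents of principal series, and their parameters have arbitrary monodromy.

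Call $\varphi$ \emph{toral} if, after conjugation, $\varphi|_{W_F}$ is the parameter of a unitary character $\chi$ of $T(F)$. Let $\mc R_\chi(G)$ be the category of finite-length representations whose constituents have cuspidal support $(T,\chi\nu)$ with $\nu$ positive real. We say that $\chi$ and $\varphi$ are \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item $\tx{Cent}(\chi,\hat G)/Z$ is connected, and
\item every element of $A$ that preserves the Weyl orbit of $\chi$ fixes $\chi$.
\end{enumerate}
For good $\varphi$, the work of Kazhdan--Lusztig \cite{KL87} and Solleveld \cite{Sol23} provides a representation $\Pi_\varphi=\bigoplus_\rho\pi_\rho\boxtimes\rho^\vee$ of $G(F)\times\mc S_\varphi$. The sum runs over those $\rho$ that occur in the homology of a Springer fiber. We say that they are \emph{of Springer type}.

We attach a canonical stable virtual character $S\Theta_\varphi$ to every toral parameter of every quasi-split group. It agrees with the stable character of any refined correspondence that extends \cite{Sol23} (Remark \ref{rem:unique}), but its construction assumes no such correspondence. Write $\Theta_{\varphi,\tilde s}$ for the Whittaker-normalized transfer of $S\Theta_{\varphi_H}$ to $G(F)\rtimes a$.

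\begin{mainthm}
Let $\varphi$ be a good tempered parameter.
\begin{enumerate}
\item The representation $\Pi_\varphi$ extends naturally to $\tilde G(F)\times_A\tilde{\mc S}_\varphi$. This extension gives a bijection between the irreducible representations of $\tilde G(F)$ lying over some $\pi_\rho$ and those of $\tilde{\mc S}_\varphi$ lying over some $\rho$ of Springer type.
\item For every semi-simple $\tilde s\in\tilde S_\varphi$ the parameter $\varphi_H$ is toral, and the component of the virtual twisted character $\Theta_{\varphi,\tilde s}$ in $\mc R_\chi(G)$ is
\[ f\mapsto\tr\big((f,\tilde s^{-1})\,|\,\Pi_\varphi\big)=\sum_\rho\tr\,\tilde\rho(\tilde s)\,\Theta_{\tilde\pi_\rho}(f). \]
\item Assume that $G$ is semi-simple and $\varphi$ is discrete. If $\pi_\rho$ is $a$-stable, then on the whole coset $G(F)\rtimes a$ we have
\[ \Theta_{\tilde\pi_\rho}=|\mc S_\varphi|^{-1}\sum_{\tilde s}\tr\,\tilde\rho(\tilde s^{-1})\,\Theta_{\varphi,\tilde s}, \]
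where $\tilde s$ runs over the fiber of $\tilde{\mc S}_\varphi$ over $a^{-1}$.
\item If in addition every $a$-stable $\rho\in\tx{Irr}(\mc S_\varphi)$ is of Springer type, then $\Theta_{\varphi,\tilde s}$ is equal to its component in \emph{(2)}.
\end{enumerate}
\end{mainthm}

\begin{maincor}
Assume that $G$ is adjoint and that none of its simple factors is a Weil restriction of a ramified $\tx{PU}_{2n+1}$. Then the Main Theorem applies to all Iwahori-spherical tempered representations, and the twisted character identities hold for all test functions in the Iwahori Bernstein component.
\end{maincor}

We do not prove the whole conjecture for these parameters. Non-trivial inner forms are not treated. We also do not identify the components of $\Theta_{\varphi,\tilde s}$ that should correspond to enhancements not of Springer type.

The proof has two steps. The first shows that a virtual twisted character in $\mc R_\chi(G)$ is determined by its Jacquet module along $B$. For this we use the character formula of Cheng and Kaletha \cite{CK26} for Aubert duality on disconnected groups. Untwisted results of this kind for Hecke algebras are due to Evens--Mirkovi\'c \cite{EM97}, Barbasch--Ciubotaru \cite{BC13} and Mackie \cite{Mac26}. The idea of exploiting the temperedness of both a module and its dual comes from there.

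The second step produces stable characters with prescribed Jacquet modules. It concerns only ordinary endoscopy, but we need it for ramified groups and ramified characters even when $\varphi$ is unramified, so we give a complete proof. We compute the stable part of an elliptic norm by subtracting the endoscopic parts. The combination of Jacquet modules with elliptic norms is modeled on M\oe glin's treatment of classical groups \cite{Moe14}. For unipotent representations of odd orthogonal groups and large $p$, stability goes back to \cite{MW03}.

The paper is organized as follows. The results we use are recalled in \S\ref{sec:rev}. The stable characters are constructed in \S\ref{sec:st}, and the Main Theorem is proved in \S\ref{sec:disc}. In \S\ref{sec:iw} we deduce the Corollary and give examples.

\section{Review of the principal series and of endoscopic transfer}\label{sec:rev}

All parameters are tempered, and parabolic induction $i_P$ and restriction $r_P$ are normalized. Let $W$ be the relative Weyl group of $G$. Let $\af=X_*(\hat T^{\Gamma,\circ})\otimes\R$, viewed as the group of positive real characters of $T(F)$. Let $\mc X(T)$ be the complex vector space with basis the characters of $T(F)$. We write $r(\pi)_\mu$ for the generalized $\mu$-eigenspace of $r_B(\pi)$.

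A \emph{virtual twisted character} on $G(F)\rtimes a$ is a finite linear combination of characters $\Theta_{\tilde\pi}$, where $\tilde\pi$ extends an irreducible $a$-stable $\pi$. For distinct $\pi$ these are linearly independent. For $a$-stable $P$, the functors $i_P$ and $r_P$ act on virtual twisted characters. In particular we have the linear map
\[ r_a(\Theta_{\tilde\pi})=\sum_{a\mu=\mu}\tr\big(a\,|\,r(\tilde\pi)_\mu\big)[\mu]\in\mc X(T). \]
We write $r$ for $r_1$.

\subsection{Toral parameters}

Let $B_2\subset\tx{SL}_2(\C)$ be the upper triangular subgroup and let $d_w=\tx{diag}(|w|^{1/2},|w|^{-1/2})$. Let $\mc B^\varphi$ be the variety of Borel subgroups of $\hat G$ normalized by $\varphi(W_F\times B_2)$. By Borel's fixed point theorem it is non-empty exactly when $\varphi$ is toral.

The normalizer in ${}^LG$ of $B'\in\mc B^\varphi$, taken modulo the unipotent radical of $B'$, is ${}^LT$. Thus $w\mapsto\varphi(w,d_w)$ attaches to $B'$ a character $\mu$ of $T(F)$. Let $\mc B^\varphi_\mu$ be the locus on which this character is $\mu$.

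\begin{dfn}
For semi-simple $\tilde s\in\tilde S_\varphi$ put
\[ e(\varphi,\tilde s)=\sum_\mu\tx{Eul}\big((\mc B^\varphi_\mu)^{\tilde s}\big)[\mu]\in\mc X(T), \]
where $\tx{Eul}$ is the Euler characteristic. Put $e(\varphi)=e(\varphi,1)$.
\end{dfn}

Suppose that $\varphi|_{W_F}$ is the parameter of $\chi$. The group $J=\tx{Cent}(\chi,\hat G)^\circ$ has the Borel pair $(\hat T^{\Gamma,\circ},\hat B\cap J)$. Let $W_J\subset W$ be its Weyl group. Let $W^J$ be the set of $w\in W$ that keep the positive roots of $J$ positive. The stabilizer of $\chi$ is $W_\chi=W_J\rtimes R$, with $R=W_\chi\cap W^J$. Since $\hat T^\Gamma=\hat T^{\Gamma,\circ}Z$, we have $R=\pi_0(\tx{Cent}(\chi,\hat G)/Z)$.

Let $\mc B_J^\varphi$ be the variety of Borel subgroups of $J$ containing $\varphi(B_2)$. The cocharacter $\varphi(d_w)$ decomposes it into open and closed pieces $\mc B^\varphi_{J,\nu}$, indexed by $\nu\in\af$. These have no odd homology \cite{DLP88}. Put
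\[ e_J(\tilde s)=\sum_\nu\tr\big(\tilde s\,|\,H_*(\mc B^\varphi_{J,\nu})\big)[\nu], \]
where only the $\tilde s$-stable pieces contribute. By the Lefschetz formula the coefficients are Euler characteristics of fixed point sets, so $e_J(\tilde s)=e_J(\tilde s^{-1})$.

\begin{fct}\label{fct:e}
\begin{enumerate}
\item If $\tilde s\in\tilde S_\varphi$ is semi-simple and lies in $J\cdot(\hat T\rtimes a^{-1})$, then
\[ e(\varphi,\tilde s)=\sum_{w\in W^J,\ a(w)=w}w\big(\chi\cdot e_J(\tilde s)\big). \]
If $s\in S_\varphi$ does not lie in $JZ$, then $e(\varphi,s)=0$.
\item The element $e(\varphi)$ is non-zero and is supported on one $W$-orbit of characters. This orbit, which we call the \emph{support} of $\varphi$, determines $\varphi$ up to conjugacy.
\end{enumerate}
\end{fct}
\begin{proof}
The group $\chi(W_F)$ acts on the flag variety of $\hat G$ through a linearly reductive group. Its fixed locus is therefore smooth, and a comparison of tangent spaces shows that each component is a $J$-orbit. The map $B'\mapsto B'\cap J$ identifies each component with the flag variety of $J$. The points over $\hat B\cap J$ are the $w^{-1}\hat Bw$ with $w\in W^J$, so $W^J$ indexes the components. On the $w$-th component, the points over $\mc B^\varphi_{J,\nu}$ have character $w(\chi\nu)$.

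An element $\tilde s$ as in (1) permutes the components through $a^{-1}$. An element of $S_\varphi$ that preserves a component lies in $JZ$. This proves (1) and the first assertion of (2). The support determines the pair $(\chi,\varphi(d_w))$ up to conjugacy. It then determines $\varphi$, because a homomorphism $\tx{SL}_2\to J$ is determined up to conjugacy by its restriction to the diagonal torus.
\end{proof}

\subsection{Graded Hecke algebras}

Let $\HH$ be the graded Hecke algebra of $J$ with equal parameters. We normalize it so that reducibility in rank one occurs at $\alpha(\nu)=\pm1$.

\begin{thm}[Solleveld]\label{thm:sol}
The functor $X(\pi)=\bigoplus_{\nu\in\af}r(\pi)_{\chi\nu}$ is an equivalence from $\mc R_\chi(G)$ to the category of finite-dimensional $\HH\rtimes R$-modules with real weights. The generalized $\nu$-weight space of $X(\pi)$ is $r(\pi)_{\chi\nu}$. The equivalence preserves temperedness. It is equivariant for the stabilizer of $\chi$ in $A$, which acts on $\HH$ by diagram automorphisms.
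\end{thm}

The reduction to graded Hecke algebras is \cite[Theorems B and C]{Sol22}. The identification with the algebra attached to $J$ comes from the comparison of affine Hecke algebras in \cite{Sol23}.

Equivariance follows by transport of structure. An automorphism fixing $\chi$ acts on Bernstein's progenerator induced from the Borel subgroup opposite to $B$. This progenerator represents the $\chi$-isotypic part of $r_B$ for the maximal compact subgroup of $T(F)$. The presentation of its endomorphism algebra in \cite{Sol23} is canonical once a Whittaker datum is fixed, and we use the datum given by the pinning. The passage to $\HH$ is given by the formulas of \cite{Lus89}, which commute with diagram automorphisms.

\begin{lem}\label{lem:int}
For $w\in W^J$ and $\nu\in\af$ there is an isomorphism $r(\pi)_{\chi\nu}\cong r(\pi)_{w(\chi\nu)}$, functorial in $\pi$. It is compatible with every $a\in A$ that fixes $\chi$, $\nu$ and $w$.
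\end{lem}
\begin{proof}
Consider the standard intertwining operator $i_B(\mu)\to i_B(w\mu)$, defined using the Tits lift of $w$. Its rank one factors belong to roots that do not contribute to $J$. The corresponding $L$-factors of $\chi$ have no real poles. By \cite{KS88} the operator is therefore holomorphic and invertible near $\mu=\chi\nu$. It commutes with $a$.

Let $\mc P$ be the space of polynomial functions on $T(F)$ modulo its maximal compact subgroup. The Taylor expansion of the operator gives an isomorphism $i_B(\mu\otimes\mc P)\to i_B(w\mu\otimes\mc P)$. By Frobenius reciprocity, $\tx{Hom}_{G(F)}(\pi,i_B(\mu\otimes\mc P))$ is the dual of $r(\pi)_\mu$.
\end{proof}

Let $\bar J=JZ/Z$, let $C$ be the centralizer of $\varphi(\tx{SL}_2)$ in $\bar J$, and let $\mc C=\pi_0(C)$. An element $x\in\mc C$ acts on the Lie algebra of a maximal torus of $C^\circ$, through a representative that preserves a Borel pair. Put $d(x)=\det(1-x)\geq0$. If $d(x)\neq0$, then $C^\circ$ is a torus and $x$ is a single $C^\circ$-conjugacy class, with stabilizers of order $d(x)$. If $d(x)=0$, all semi-simple elements of $x$ have infinite centralizer in $C$.

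Write $\tx{EP}$ for the Euler--Poincar\'e pairing of modules over the graded Hecke algebra of $\bar J$.

\begin{thm}[Kazhdan--Lusztig, Lusztig, Reeder]\label{thm:kl}
\begin{enumerate}
\item The space $M_\varphi=H_*(\mc B_J^\varphi)$ is an $\HH$-module with generalized weight spaces $H_*(\mc B^\varphi_{J,\nu})$. This structure is natural with respect to automorphisms of $J$.
\item Write $M_\varphi=\bigoplus_\rho X_\rho\boxtimes\rho^\vee$ under $\HH\times\mc C$, omitting the zero terms. As $\varphi|_{\tx{SL}_2}$ varies up to $J$-conjugacy, the $X_\rho$ list the irreducible tempered $\HH$-modules with real weights, without repetition.
\item We have $\tx{EP}(X_\rho,X_{\rho'})=|\mc C|^{-1}\sum_{x}d(x)\,\tr\rho(x)\,\overline{\tr\rho'(x)}$.
\item If $d(x)=0$, then $\sum_\rho\tr\rho(x)X_\rho$ lies in the radical of $\tx{EP}$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are in \cite{KL87,Lus88,Lus89}, and (3) is the main result of \cite{Ree01}. If $\bar J$ is not semi-simple, then $\tx{EP}$ and $d$ both vanish. If it is semi-simple, the virtual module in (4) is properly induced, by \cite[Theorem 6.2]{KL87}.

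\subsection{Endoscopic transfer}

We represent an endoscopic datum for $G\rtimes a$ as $\mathfrak e=(\tilde s,\mc H)$. Here $\tilde s\in\hat G\rtimes a^{-1}$ is semi-simple, and $\mc H\subset{}^LG$ is a split extension of $W_F$ by $\hat H=\tx{Cent}(\tilde s,\hat G)^\circ$ that commutes with $\tilde s$. Data are equivalent if they differ by $\hat G$-conjugation and by multiplication of $\tilde s$ by $Z$. Let $\tx{Aut}(\mathfrak e)\subset\hat G$ be the group of self-equivalences.

As usual, we replace the endoscopic group $H$ by a $z$-extension with a bounded $L$-embedding of $\mc H$, and we consider only representations with the resulting central character. This changes neither $\mc S_{\varphi_H}$ nor $\mc B^{\varphi_H}$. A pair $(\varphi,\tilde s)$ gives the datum with $\mc H=\hat H\cdot\varphi(W_F)$, and $\varphi_H$ is $\varphi$ regarded as a map to $\mc H$.

Let $\Delta$ be the Whittaker-normalized factor $\Delta'_\lambda$ of \cite{KS99,KS12}, without the term $\Delta_{IV}$. The transfer of a stable virtual character $\Theta$ on $H(F)$ is given by
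\begin{equation}\label{eq:trans}
D(\delta)^{1/2}\,\Tr_{\mathfrak e}(\Theta)(\delta)=\sum_\gamma\Delta(\gamma,\delta)\,D(\gamma)^{1/2}\,\Theta(\gamma).
\end{equation}
The sum runs over the stable classes of norms of $\delta$. The factor $D$ is the absolute value of $\det(1-\tx{Ad})$ on the Lie algebra modulo the relevant Cartan subalgebra. Transfer commutes with parabolic induction.

On the complexified Grothendieck group of tempered representations of $G(F)$ we use two Hermitian forms. The \emph{standard} form makes the irreducible representations orthonormal. The \emph{elliptic} form $\<-,-\>$ of \cite{Art93} makes the discrete series orthonormal. It equals the Euler--Poincar\'e pairing, taken with a fixed character of the split central torus \cite{SS97,OS13}. Different cuspidal supports are orthogonal for both forms.

The space $\mc D(G)$ of elliptic tempered virtual characters is the orthogonal complement, for the standard form, of the radical of the elliptic form. Let $\mc D^{\tx{st}}(G)$ be the subspace of stable elements. From now on norms and adjoints refer to the elliptic form.

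Assume that $a=1$ or that $G$ is semi-simple. For an elliptic datum put
\[ \iota_{\mathfrak e}=[\tx{Aut}(\mathfrak e):\hat H]^{-1}\cdot\big(|Z(\hat H)^\Gamma|/|Z|\big)^{-1}, \]
where for $a=1$ the last quotient is read as an index.

\begin{thm}[Arthur, M\oe glin--Waldspurger]\label{thm:amw}
For elliptic $\mathfrak e$, the map $\Tr_{\mathfrak e}$ sends $\mc D^{\tx{st}}(H)$ to elliptic tempered virtual twisted characters. In the following sums, $\mathfrak e$ runs over the classes of elliptic data.
\begin{enumerate}
\item If $a=1$ and $v\in\mc D(G)$, then $\|v\|^2=\sum_{\mathfrak e}\iota_{\mathfrak e}\|\Tr_{\mathfrak e}^*v\|^2$.
\item Let $G$ be semi-simple and let $\tilde\pi$ extend an $a$-stable discrete series representation. Define $\Theta^{\mathfrak e}\in\mc D^{\tx{st}}(H)$ by requiring that $\<\Theta,\Theta^{\mathfrak e}\>$ be the coefficient of $\Theta_{\tilde\pi}$ in $\Tr_{\mathfrak e}(\Theta)$, for all $\Theta\in\mc D^{\tx{st}}(H)$. Then $\Theta_{\tilde\pi}=c\sum_{\mathfrak e}\iota_{\mathfrak e}\Tr_{\mathfrak e}(\Theta^{\mathfrak e})$ for some constant $c$.
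\end{enumerate}
\end{thm}

For $a=1$ see \cite[Proposition 3.5, Theorems 6.1 and 6.2]{Art96}. In the twisted case, the first assertion is proved in \cite[Chapter XI]{MW16}. Part (2) is the inner product formula \cite[I.4.17]{MW16} applied to a pseudo-coefficient of $\tilde\pi$, whose orbital integrals are computed in \cite[\S7]{MW18}. We will not need the value of $c$.

Call a pair $(\varphi,\tilde s)$ \emph{elliptic} if the image of $\tilde s$ modulo $Z$ has finite centralizer in $S_\varphi/Z$. Write $n(\varphi,\tilde s)$ for the order of this centralizer. The following count is standard; compare \cite[Chapter 4]{Art13}.

\begin{fct}\label{fct:count}
Let $\Phi$ be a finitely supported function on the set of elliptic pairs, taken up to $\hat G$-conjugation and multiplication by $Z$. Then
\[ \sum_{\mathfrak e}\iota_{\mathfrak e}\sum_{\varphi_H\ \tx{discrete}}|\mc S_{\varphi_H}|^{-1}\Phi(\varphi,\tilde s)=\sum_{(\varphi,\tilde s)}n(\varphi,\tilde s)^{-1}\Phi(\varphi,\tilde s). \]
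\end{fct}
\begin{proof}
A pair is elliptic exactly when its datum is elliptic and $\varphi_H$ is discrete. Classes of pairs with datum $\mathfrak e$ correspond to $\tx{Aut}(\mathfrak e)$-orbits of parameters $\varphi_H$. The stabilizer $K$ of $\varphi_H$ in $\tx{Aut}(\mathfrak e)$ satisfies $[K:Z]=n(\varphi,\tilde s)$. The orbit consists of $[\tx{Aut}(\mathfrak e):\hat H]/[K:K\cap\hat H]$ classes under $\hat H$. Since $\mc S_{\varphi_H}=(K\cap\hat H)/Z(\hat H)^\Gamma$, the formula follows.
\end{proof}

\subsection{Transfer and Jacquet modules}

Let $(T_H,B_H)$ be a Borel pair of $H$ over $F$, and let $\hat B_H$ be a Borel subgroup of $\hat H$. Let $\mc Y$ be the finite set of Borel subgroups of $\hat G$ that are normalized by $\tilde s$ and by the normalizer of $\hat B_H$ in $\mc H$.

The parameter of a character $\mu$ of $T_H(F)$ takes values in this normalizer. Reducing it modulo the unipotent radical of $y\in\mc Y$ gives a character $y_*\mu$ of $T(F)$. Define $j_{\mathfrak e}:\mc X(T_H)\to\mc X(T)$ by $j_{\mathfrak e}[\mu]=\sum_{y\in\mc Y}[y_*\mu]$.

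\begin{pro}\label{pro:jac}
We have $r_a\circ\Tr_{\mathfrak e}=j_{\mathfrak e}\circ r$ and $e(\varphi,\tilde s)=j_{\mathfrak e}(e(\varphi_H))$.
\end{pro}
\begin{proof}
The first identity is the case $P=B$ of the compatibility proved in \cite{Hir04} and \cite[Appendix C]{Xu17}. We recall the computation in order to fix the normalization.

Let $\delta=t\rtimes a$, with $t\in T(F)$, be strongly regular and contract the unipotent radical of $B$. Each $y\in\mc Y$ gives an admissible $F$-isomorphism from $T/(1-a)T$ to the maximal torus of the endoscopic group, compatible with the Borel subgroups. The images $\gamma_y$ of $t$ represent the stable classes of norms of $\delta$. Each of them contracts the unipotent radical of $B_H$.

All restricted roots of $T$ are asymmetric, so we may use trivial $a$-data and $\chi$-data. The $\epsilon$-factor and the terms $\Delta_I$ and $\Delta_{II}$ are then trivial, and $\Delta(\gamma_y,\delta)\mu(\gamma_y)=(y_*\mu)(t)$. Now apply Casselman's character formula, and its twisted form, to the two sides of \eqref{eq:trans}. It shows that $r_a\Tr_{\mathfrak e}(\Theta)$ and $j_{\mathfrak e}r(\Theta)$ agree at all such $t$. Both are finite combinations of characters, so they are equal.

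For the second identity, the map $B'\mapsto B'\cap\hat H$ identifies each component of the variety of $\tilde s$-stable Borel subgroups with the flag variety of $\hat H$. A component can meet $\mc B^\varphi$ only if it is $\mc H$-stable, and the $\mc H$-stable components are indexed by $\mc Y$. The component indexed by $y$ meets $\mc B^\varphi$ in a copy of $\mc B^{\varphi_H}$, and the attached characters correspond under $y_*$.
\end{proof}

\section{Stable characters for toral parameters}\label{sec:st}

In this section $G$ is any quasi-split group and $a=1$.

\subsection{An estimate for the elliptic norm}

Let $b$ be a finitely supported function on the characters of $T(F)$, viewed as a linear form on $\mc X(T)$. Define $v_b\in\mc D(G)$ by
\[ \<\Theta,v_b\>=b(r(\Theta)),\qquad\Theta\in\mc D(G), \]
and put
\[ Q(b)=\sum_{(\varphi,s)\ \tx{elliptic}}n(\varphi,s)^{-1}\,|b(e(\varphi,s))|^2. \]

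\begin{pro}\label{pro:norm}
Assume that $b$ is supported on one $W$-orbit. Then $\|v_b\|^2\leq Q(b)$. Equality holds if this orbit is the support of a discrete parameter.
\end{pro}
\begin{proof}
If the orbit is not the support of a tempered parameter, both sides vanish, by Theorems \ref{thm:sol} and \ref{thm:kl}. So assume that it is the support of $\varphi$, with $\varphi|_{W_F}=\chi$.

Put $b_0(\nu)=\sum_{w\in W^J}b(w(\chi\nu))$. This is an $R$-invariant function on $\af$. Write $\tx{wt}$ for the formal sum of the weights of an $\HH$-module. Lemma \ref{lem:int} and Fact \ref{fct:e} give
\[ b(r(\pi))=|R|^{-1}b_0(\tx{wt}\,X(\pi)),\qquad b(e(\varphi,s))=b_0(e_J(s))\quad(s\in C). \]
Denote by $\beta$ the class function $x\mapsto b_0(e_J(x))$ on $\mc C$. Elements outside $C$ do not contribute to $Q(b)$. The description of $d(x)$ as the order of a stabilizer therefore gives
\begin{equation}\label{eq:q}
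Q(b)=|\mc S_\varphi|^{-1}\sum_{x\in\mc C,\ d(x)\neq0}d(x)^{-1}|\beta(x)|^2.
\end{equation}

We first remove $R$. Define a space $\mc D^0$ of virtual tempered $\HH$-modules in the same way as $\mc D(G)$, using $\tx{EP}$. Induction and restriction between $\HH$ and $\HH\rtimes R$ are adjoint for both the standard and the Euler--Poincar\'e forms. Hence they preserve the radicals, and also the spaces $\mc D$.

Let $v^0\in\mc D^0$ represent $b_0\circ\tx{wt}$. It is $R$-invariant and $v_b=|R|^{-1}\tx{Ind}(v^0)$, so $\|v_b\|^2=|R|^{-1}\|v^0\|^2$. The vector $v^0$ is an orthogonal sum of vectors of equal length, indexed by the $R$-orbit of the $J$-conjugacy class of $\varphi|_{\tx{SL}_2}$. The stabilizer of this class in $R$ is $\mc S_\varphi/\mc C$. Writing $u$ for the summand that belongs to $\varphi$, we obtain
\begin{equation}\label{eq:u}
\|v_b\|^2=|\mc C|\,|\mc S_\varphi|^{-1}\|u\|^2.
\end{equation}

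Let $Y=\sum_\rho c_\rho X_\rho\in\mc D^0$ and put $c(x)=\sum_\rho c_\rho\tr\rho(x)$. By Theorem \ref{thm:kl}(4) and the definition of $\mc D^0$, we have $c(x)=0$ whenever $d(x)=0$. Parts (1)--(3) of that theorem give
\[ \<Y,u\>=|\mc C|^{-1}\sum_xc(x)\beta(x),\qquad\|Y\|^2=|\mc C|^{-1}\sum_xd(x)|c(x)|^2. \]
Take $Y=u$ and apply the Cauchy--Schwarz inequality. This gives
\[ \|u\|^2\leq|\mc C|^{-1}\sum_{d(x)\neq0}d(x)^{-1}|\beta(x)|^2. \]
Together with \eqref{eq:q} and \eqref{eq:u} it proves the inequality.

If $\varphi$ is discrete, then $d=1$ and the $X_\rho$ are orthonormal members of $\mc D^0$. Since $\beta=\sum_\rho b_0(\tx{wt}\,X_\rho)\,\tr\rho^\vee$, we get $\|u\|^2=\sum_\rho|b_0(\tx{wt}\,X_\rho)|^2=|\mc C|^{-1}\sum_x|\beta(x)|^2$.
\end{proof}

\subsection{The definition of $S\Theta_\varphi$ and first properties}

\begin{thm}\label{thm:st}
There is a unique family of elements $S\Theta_\varphi\in\mc D^{\tx{st}}(G)$, indexed by the discrete toral parameters, with the following properties.
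\begin{enumerate}
\item $r(S\Theta_\varphi)=e(\varphi)$.
\item The $S\Theta_\varphi$ are pairwise orthogonal and $\|S\Theta_\varphi\|^2=|\mc S_\varphi|$.
\item If $\Theta\in\mc D^{\tx{st}}(G)$ is orthogonal to all $S\Theta_\varphi$, then $r(\Theta)=0$.
\item Each $S\Theta_\varphi$ is orthogonal to the kernel of $r$ on $\mc D^{\tx{st}}(G)$.
\end{enumerate}
\end{thm}
\begin{proof}
Uniqueness follows from (1) and (4). Let $v_b^{\tx{st}}$ be the orthogonal projection of $v_b$ to $\mc D^{\tx{st}}(G)$. We claim that
\begin{equation}\label{eq:st}
\|v_b^{\tx{st}}\|^2=\sum_{\varphi\ \tx{discrete}}|\mc S_\varphi|^{-1}|b(e(\varphi))|^2.
\end{equation}
The right-hand side is the part of $Q(b)$ with $s=1$. We argue by induction on the dimension of the derived group.

In Theorem \ref{thm:amw}(1) applied to $v_b$, the datum $H=G$ contributes $\|v_b^{\tx{st}}\|^2$. For any other elliptic datum, Proposition \ref{pro:jac} gives $\Tr_{\mathfrak e}^*v_b=v^{\tx{st}}_{b\circ j_{\mathfrak e}}$. By induction and the same proposition,
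\[ \|\Tr_{\mathfrak e}^*v_b\|^2=\sum_{\varphi_H\ \tx{discrete}}|\mc S_{\varphi_H}|^{-1}|b(e(\varphi,s))|^2. \]
By Fact \ref{fct:count}, these data together contribute the part of $Q(b)$ with $s\neq1$. Hence
\[ \|v_b^{\tx{st}}\|^2-\sum_{\varphi\ \tx{discrete}}|\mc S_\varphi|^{-1}|b(e(\varphi))|^2=\|v_b\|^2-Q(b). \]

Functions $b$ supported on different $W$-orbits are orthogonal for three of the four quadratic forms in this equation, hence also for the fourth. So we may assume that $b$ is supported on one orbit. If this orbit is the support of a discrete parameter, the right-hand side vanishes by Proposition \ref{pro:norm}. Otherwise the sum on the left vanishes. The left-hand side is then non-negative and the right-hand side is non-positive, so both are zero. This proves \eqref{eq:st}.

For a discrete toral $\varphi$, choose $b_\varphi$ concentrated on the support of $\varphi$ with $b_\varphi(e(\varphi))=1$. By Fact \ref{fct:e}(2) this is possible, and $b_\varphi(e(\varphi'))=0$ for $\varphi'\neq\varphi$. Define $S\Theta_\varphi=|\mc S_\varphi|\,v^{\tx{st}}_{b_\varphi}$. Property (4) holds by the definition of $v_{b_\varphi}$.

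Polarizing \eqref{eq:st} gives $b(r(S\Theta_\varphi))=\<S\Theta_\varphi,v_b^{\tx{st}}\>=b(e(\varphi))$ for every $b$. This proves (1) and (2). Finally, apply \eqref{eq:st} to $b-\sum_\varphi b(e(\varphi))b_\varphi$. It shows that every $v_b^{\tx{st}}$ lies in the span of the $S\Theta_\varphi$, which proves (3).
\end{proof}

Now let $\varphi$ be any toral parameter. The centralizer of a maximal torus of $S_\varphi$ defines a Levi subgroup $M$ and a discrete parameter $\varphi_M$. This parameter is toral, because the torus has a fixed point on $\mc B^\varphi$. We define the stable virtual character $S\Theta_\varphi=i_P(S\Theta_{\varphi_M})$.

Parabolic induction is the transfer attached to a generic element $s$ of that torus. Passing to the fixed points of a torus does not change Euler characteristics, so $e(\varphi,s)=e(\varphi)$. Proposition \ref{pro:jac} thus gives $r(S\Theta_\varphi)=e(\varphi)$ for all toral $\varphi$.

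For arbitrary $a$, and for any pair $(\varphi,\tilde s)$ with $\varphi_H$ toral, we put $\Theta_{\varphi,\tilde s}=\Tr_{\mathfrak e}(S\Theta_{\varphi_H})$. By Theorem \ref{thm:amw} and compatibility with induction, this is a virtual twisted character. By Proposition \ref{pro:jac},
\begin{equation}\label{eq:rtheta}
r_a(\Theta_{\varphi,\tilde s})=e(\varphi,\tilde s).
\end{equation}

\begin{rem}\label{rem:unique}
Let $\varphi$ be discrete. By (2) and (4), $S\Theta_\varphi$ is the only element of $\mc D^{\tx{st}}(G)$ with Jacquet module $e(\varphi)$ and squared norm $|\mc S_\varphi|$. Suppose that a packet of discrete series indexed by $\tx{Irr}(\mc S_\varphi)$ extends the parametrization of \cite{Sol23}. Then $\sum_\rho\dim(\rho)\Theta_{\pi_\rho}$ has this Jacquet module and this norm. If it is stable, it therefore equals $S\Theta_\varphi$.
\end{rem}

\section{The character identities for disconnected groups}\label{sec:disc}

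\subsection{Twisted characters with vanishing Jacquet modules}

The following result is not limited to the principal series.

\begin{thm}\label{thm:cusp}
Let $\Theta=\sum_{\pi\in\Sigma}c_\pi\Theta_{\tilde\pi}$ be a virtual twisted character on $G(F)\rtimes a$, with all $c_\pi\neq0$. Assume that $r_P(\Theta)=0$ for every proper $a$-stable standard parabolic subgroup $P$. Then each $\pi\in\Sigma$ has unitary cuspidal support, up to a twist by a positive real character of $G(F)$.
\end{thm}
\begin{proof}
Jacquet functors respect cuspidal supports, so we may assume that all $\pi\in\Sigma$ have the same cuspidal support. After twisting by an $a$-stable positive character, their central character is unitary.

We first show that all $\pi\in\Sigma$ are tempered. Choose $\pi\in\Sigma$ whose standard Langlands datum $(P,\tau,\nu)$ has $\nu$ of maximal length, and suppose that $\nu\neq0$. Then $P$ is proper. By uniqueness of the datum, $P$ and $\tau\otimes\nu$ are $a$-stable.

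The representation $\tau\otimes\nu$ occurs exactly once in $r_{P^-}(\pi)$. By the maximality of $\nu$, it does not occur in $r_{P^-}(\pi')$ for any other $\pi'\in\Sigma$; see \cite[XI.2]{BW00}. Hence $r_{P^-}(\Theta)\neq0$. The Tits lift of the longest element of $W$ is fixed by $a$ and conjugates $P^-$ to a standard parabolic subgroup. This contradicts the hypothesis.

Now let $D_A$ be the Aubert duality of $G\rtimes\<a\>$ defined in \cite{CK26}. It extends the Aubert duality of $G$ \cite[Lemma 3.1.10]{CK26}. By \cite[Proposition 3.2.1]{CK26}, on the coset $G(F)\rtimes a$ we have
\[ \Theta_{D_A(\tilde\pi)}=\epsilon\sum_{P=a(P)}(-1)^{\dim(A_P^a/A_G^a)}\,i_Pr_P(\Theta_{\tilde\pi}). \]
Here $P$ runs over standard parabolic subgroups, $A_P$ is the split central torus of the Levi factor, and the sign $\epsilon$ depends only on the cuspidal support.

When we sum over $\Sigma$, only the term $P=G$ survives. Thus $\sum_\pi c_\pi\Theta_{D_A(\tilde\pi)}=\epsilon\,\Theta$. Aubert duality permutes the irreducible representations of $G(F)$ \cite{Aub95}. By linear independence of twisted characters, $\Sigma$ is stable under it. So both $\pi$ and $D_A(\pi)$ are tempered for every $\pi\in\Sigma$.

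Let $\sigma$ be a supercuspidal constituent of a Jacquet module $r_Q(\pi)$. Since $r_{Q^-}\circ D_A\cong D_A\circ r_Q$ and $D_A(\sigma)=\sigma$, it is also a constituent of $r_{Q^-}(D_A(\pi))$. By Casselman's criterion, the real exponent of $\sigma$ is a non-negative combination of the roots of $Q$, and also of the roots of $Q^-$. Hence it is zero.
\end{proof}

\begin{pro}\label{pro:inj}
If $\chi$ is good, then $r_a$ is injective on the virtual twisted characters with constituents in $\mc R_\chi(G)$.
\end{pro}
\begin{proof}
Let $\Theta\neq0$ lie in the kernel. Then $a$ preserves the Weyl orbit of $\chi$, so it fixes $\chi$ by (G2). By (G1) we have $R=1$. Theorems \ref{thm:sol} and \ref{thm:kl}, applied with trivial $\varphi|_{\tx{SL}_2}$, show that $i_B(\chi)$ is irreducible.

Choose an $a$-stable standard parabolic subgroup $P$, with Levi factor $M$, that is minimal subject to $r_P(\Theta)\neq0$. Let $\Theta_M\neq0$ be the part of $r_P(\Theta)$ that has one given cuspidal support. By transitivity of Jacquet functors, $r_a(\Theta_M)=0$.

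Theorem \ref{thm:cusp} applies to $\Theta_M$. So its cuspidal support is the $W_M$-orbit of a character $\mu=(w\chi)\nu$, where $w\in W$ and $\nu$ is an $a$-stable positive character of $M(F)$. Since $i_B(w\chi)$ is irreducible, so is $\sigma=i^M_{B\cap M}(\mu)$. Thus $\Theta_M$ is a non-zero multiple of the twisted character of $\sigma$.

We claim that $w$ can be chosen $a$-fixed. The double coset $W_MwW_J$ is $a$-stable, because $W_\chi=W_J$. Choose an $a$-fixed dominant vector $\lambda\in\af$ with stabilizer $W_M$. Among the cosets $W_Mw'$ in the double coset, exactly one has $w'^{-1}\lambda$ dominant for $J$. That coset is $a$-stable, so its unique element of minimal length is $a$-fixed. This proves the claim.

Now $\mu$ is $a$-fixed, and $a$ acts on the space of $\sigma$ through its action on $M(F)$. It permutes the graded pieces of the Bruhat filtration of $r_{B\cap M}(\sigma)$. The piece indexed by an $a$-fixed $u\in W_M$ is computed by an integral involving the Tits lift of $u$, so $a$ acts trivially on it. Therefore $r_a(\Theta_{\tilde\sigma})=\sum_{u\in W_M^a}[u\mu]\neq0$. This contradicts $r_a(\Theta_M)=0$.
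\end{proof}

\subsection{The internal structure of the packets}

For the rest of this section $\varphi$ is good, with $\varphi|_{W_F}=\chi$. Let $A_\varphi$ be the image of $\tilde S_\varphi$ in $A$. By (G2), each $a\in A_\varphi$ fixes $\chi$. So the parameter of $\chi$ is centralized by an element of $\hat T\rtimes a$. Together with (G1) this gives
\begin{equation}\label{eq:stilde}
\tilde S_\varphi\subset J\cdot(\hat T\rtimes A_\varphi).
\end{equation}

An element of $\tilde S_\varphi$ over $a$ therefore induces on the based root datum of $J$ the same automorphism as $a$ does. By Theorem \ref{thm:kl}(1), the action of $\tilde{\mc S}_\varphi$ on $M_\varphi=H_*(\mc B_J^\varphi)$ is semi-linear for the action of $A_\varphi$ on $\HH$.

\begin{dfn}\label{dfn:pi}
Let $\Pi_\varphi$ be the representation of $\tilde G(F)\times_A\tilde{\mc S}_\varphi$ that corresponds to $M_\varphi$, with this action, under the equivariant equivalence of Theorem \ref{thm:sol}.
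\end{dfn}

Since $R=1$, we have $\mc C=\mc S_\varphi$. Thus the restriction of $\Pi_\varphi$ to $G(F)\times\mc S_\varphi$ is $\bigoplus_\rho\pi_\rho\boxtimes\rho^\vee$, with the $\pi_\rho$ irreducible and pairwise distinct.

If $a\notin A_\varphi$, then $a\Pi_\varphi$ and $\Pi_\varphi$ have different cuspidal supports, by Fact \ref{fct:e}(2). If $a\in A_\varphi$, then $\pi_\rho$ is $a$-stable exactly when $\rho$ is. In that case an extension $\tilde\pi_\rho$ to $G(F)\rtimes\<a\>$ determines an extension $\tilde\rho$ by the condition that $\tilde\pi_\rho\boxtimes\tilde\rho^\vee$ occur in $\Pi_\varphi$. These are the extensions in the Main Theorem.

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $\tilde\Pi_\varphi$ be the induction of $\Pi_\varphi$ to $\tilde G(F)\times\tilde{\mc S}_\varphi$. As a representation of $\tilde G(F)$ it is $\tx{Ind}_{G(F)}^{\tilde G(F)}\Pi_\varphi$. So it is semi-simple, and its constituents are exactly the irreducible representations lying over some $\pi_\rho$. By Mackey's formula its commutant has dimension $|A_\varphi|\sum_\rho\dim(\rho)^2$, where $\rho$ runs over the representations of Springer type.

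As a representation of $\tilde{\mc S}_\varphi$, it contains every irreducible representation lying over some $\rho^\vee$. Hence the image of $\C[\tilde{\mc S}_\varphi]$ in the commutant has the same dimension, and is the whole commutant. It follows that $\tilde\Pi_\varphi=\bigoplus_{\tilde\rho}\tilde\pi_{\tilde\rho}\boxtimes\tilde\rho^\vee$, with the $\tilde\pi_{\tilde\rho}$ irreducible and pairwise distinct.
\end{proof}

\subsection{The twisted character identities}

\begin{proof}[Proof of part (2) of the Main Theorem]
The element $\tilde s$ induces a semi-simple automorphism of $J$. The connected solvable group $\varphi(B_2)$ lies in a Borel subgroup of $J^{\tilde s,\circ}$, hence in an $\tilde s$-stable Borel subgroup of $J$ \cite{Ste68}. By \eqref{eq:stilde}, $\tilde s$ preserves the $J$-orbit of $\hat B$. This orbit therefore contains a point $B'\in\mc B^\varphi$ fixed by $\tilde s$. Then $B'\cap\hat H$ lies in $\mc B^{\varphi_H}$, so $\varphi_H$ is toral.

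Let $\Xi$ be the virtual twisted character $f\mapsto\tr((f,\tilde s^{-1})\,|\,\Pi_\varphi)$. We compute $r_a(\Xi)$. The characters $w\chi$ with $w\in W^J$ are pairwise distinct, and $w\chi$ is $a$-fixed exactly when $w$ is.

By Definition \ref{dfn:pi} and Theorem \ref{thm:kl}(1), the terms of $r_a(\Xi)$ with unitary part $\chi$ add up to $\chi\cdot e_J(\tilde s^{-1})=\chi\cdot e_J(\tilde s)$. For $a$-fixed $w$, Lemma \ref{lem:int} shows that the terms with unitary part $w\chi$ add up to $w(\chi\cdot e_J(\tilde s))$. Using \eqref{eq:stilde}, Fact \ref{fct:e}(1) and \eqref{eq:rtheta}, we conclude that
\begin{equation}\label{eq:match}
r_a(\Xi)=e(\varphi,\tilde s)=r_a(\Theta_{\varphi,\tilde s}).
\end{equation}
So $r_a$ kills the component of $\Theta_{\varphi,\tilde s}-\Xi$ in $\mc R_\chi(G)$. By Proposition \ref{pro:inj}, that component is zero.
\end{proof}

\subsection{A character formula for discrete series}

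\begin{proof}[Proof of parts (3) and (4) of the Main Theorem]
We apply Theorem \ref{thm:amw}(2) to $\tilde\pi=\tilde\pi_\rho$. Fix an elliptic datum $\mathfrak e=(\tilde s,\mc H)$. For $\Theta\in\mc D^{\tx{st}}(H)$ let $m(\Theta)$ be the coefficient of $\Theta_{\tilde\pi}$ in $\Tr_{\mathfrak e}(\Theta)$.

By Propositions \ref{pro:jac} and \ref{pro:inj}, we have $m(\Theta)=0$ whenever $j_{\mathfrak e}r(\Theta)$ has no term in the support of $\varphi$. By Theorem \ref{thm:st}(3), this is the case if $\Theta$ is orthogonal to all $S\Theta_{\varphi'_H}$. By \eqref{eq:rtheta} and Fact \ref{fct:e}(2), it is also the case for $\Theta=S\Theta_{\varphi'_H}$, unless $\varphi'_H$ is $\hat G$-conjugate to $\varphi$.

In the remaining case we conjugate the datum so that $\tilde s\in\tilde S_\varphi$. Part (2) then gives $m(S\Theta_{\varphi_H})=\tr\,\tilde\rho(\tilde s)$. By Theorem \ref{thm:st}(2),
\[ \Theta^{\mathfrak e}=\sum_{\varphi_H}|\mc S_{\varphi_H}|^{-1}\,\overline{\tr\,\tilde\rho(\tilde s)}\;S\Theta_{\varphi_H}, \]
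where $\varphi_H$ runs over the classes of parameters for $H$ that are $\hat G$-conjugate to $\varphi$. All of these are discrete, and they are toral by part (2).

Summing over $\mathfrak e$ by means of Fact \ref{fct:count}, we obtain
\[ \Theta_{\tilde\pi}=c\,|\mc S_\varphi|^{-1}\sum_{\tilde s}\tr\,\tilde\rho(\tilde s^{-1})\,\Theta_{\varphi,\tilde s}. \]
Comparing the coefficients of $\Theta_{\tilde\pi}$ on the two sides gives $1=c\,|\mc S_\varphi|^{-1}\sum_{\tilde s}|\tr\,\tilde\rho(\tilde s)|^2=c$. This proves (3).

The map $\tilde s\mapsto\Theta_{\varphi,\tilde s}$ is invariant under conjugation by $\mc S_\varphi$. Choose one extension $\tilde\rho$ of each $a$-stable $\rho\in\tx{Irr}(\mc S_\varphi)$. The functions $\tr\,\tilde\rho$ form an orthonormal basis of the invariant functions on the fiber of $\tilde{\mc S}_\varphi$ over $a^{-1}$. Under the hypothesis of (4), part (3) computes every Fourier coefficient of $\tilde s\mapsto\Theta_{\varphi,\tilde s}$ in this basis. Fourier inversion gives (4).
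\end{proof}

\section{The Iwahori-spherical spectrum}\label{sec:iw}

\subsection{Unramified characters of adjoint groups}

\begin{lem}\label{lem:good}
Let $G$ be as in the Corollary. Every unitary unramified character $\chi$ of $T(F)$ has a good $W$-conjugate.
\end{lem}
\begin{proof}
The group $\hat G$ is simply connected. The fixed group $\hat G^{I_F}$ of inertia is semi-simple. It is simply connected unless the stabilizer in $I_F$ of a factor of type $A_{2n}$ acts non-trivially on that factor, and our hypothesis excludes this. The group $\tx{Cent}(\chi,\hat G)$ is the fixed group of a semi-simple automorphism of $\hat G^{I_F}$. It is connected by Steinberg's theorem \cite{Ste68}, which gives (G1).

The simple roots identify $T$ with a product of induced tori. So the quotient $\Lambda$ of $T(F)$ by its maximal compact subgroup has a basis indexed by the simple relative roots. Each simple reflection fixes all basis vectors except its own, and $A$ permutes the basis. Thus $\Lambda$ is the weight lattice of a reduced root system with Weyl group $W$, on which $A$ acts by diagram automorphisms.

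The group $\tx{Hom}(\Lambda,\tx U(1))$ is then the maximal torus of a simply connected compact group. Each $W$-orbit in it meets the closed fundamental alcove exactly once. The alcove is $A$-stable, so the representative in the alcove satisfies (G2).
\end{proof}

\begin{proof}[Proof of the Corollary]
The irreducible Iwahori-spherical representations are the irreducible objects of the categories $\mc R_{\chi'}(G)$, with $\chi'$ unitary and unramified. By Lemma \ref{lem:good} we may take all $\chi'$ to be good, so the Main Theorem applies to all the tempered ones.

By \eqref{eq:match} and Proposition \ref{pro:inj}, applied to each $\chi'$, the virtual twisted character $\Theta_{\varphi,\tilde s}-\Xi$ has no Iwahori-spherical constituent. It therefore vanishes on all test functions in the Iwahori Bernstein component.
\end{proof}

\subsection{Two examples}

Let $G_0$ be a split adjoint group and let $E/F$ be any cyclic extension, possibly wildly ramified. Take $G=\tx{Res}_{E/F}G_0$ and $A=\tx{Gal}(E/F)=\<a\>$. The element $\tilde s=1\rtimes a^{-1}$ gives $H=G_0$, and the corresponding transfer is stable base change. Part (2) of the Main Theorem is then the Shintani identity on the Iwahori component of $G_0(E)$. Part (3) determines the Galois-twisted character of every Iwahori-spherical discrete series representation of $G_0(E)$ in terms of stable characters of groups over $F$.

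Next let $G$ be split adjoint of type $E_6$, and let $a$ be its pinned involution. The coset $\hat G\rtimes a$ contains an involution $\tilde s$ with centralizer $\tx{PSp}_8(\C)$, so that $H=\tx{Spin}_9$. Let $\varphi_H$ be the Steinberg parameter. By Remark \ref{rem:unique}, $S\Theta_{\varphi_H}$ is the Steinberg character. The parameter $\varphi$ is discrete with monodromy in the class $E_6(a_1)$, and $\mc S_\varphi$ is trivial. By part (4), for every $p$ the twisted character of the corresponding discrete series representation of $G(F)$ is exactly the transfer of the Steinberg character of $\tx{Spin}_9(F)$.

\end{document}
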